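\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand\div{\operatorname{div}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\ur}{\underline{r}}
\newcommand{\Sp}{\mathbb{S}}

\begin{document}

\title[Prescribed point estimates in the sphere]{Prescribed point area estimates in the sphere and the range of the vector field method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Naff and Zhu conjectured a sharp lower bound for the area of a $k$-dimensional minimal submanifold through a prescribed point of a spherical ball. Working in arbitrary codimension, we prove this bound in all balls of radius at most $\frac\pi8$. We also prove it in every ball, provided the comparison disk is not within $O(\sqrt{k^{-1}\log k})$ of a hemisphere. The threshold is asymptotically optimal for stationary varifolds: beyond it the estimate, with its natural density factor, is false, so no vector field argument of the usual kind can prove it. A sharp weighted estimate holds with no restriction.
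\end{abstract}
\maketitle

\section{Introduction}

Let $B^n_R\subset\Sp^n$ be the open geodesic ball with centre $o$ and radius $R\in(0,\frac\pi2)$, and let $y\in B^n_R$. We write $D_y$ for a totally geodesic $k$-disk in $B^n_R$ which meets the geodesic from $o$ to $y$ orthogonally at $y$. It is a copy of the ball $B^k_{\ur(y)}\subset\Sp^k$, where
\[
\cos \ur(y)=\frac{\cos R}{\cos d(o,y)} .
\]
Naff and Zhu \cite{NZa} conjectured that every compact $k$-dimensional minimal submanifold $\Sigma$ with $y\in\Sigma\subset \overline{B^n_R}$ and $\partial\Sigma\subset\partial B^n_R$ satisfies
\begin{equation}\label{conj}
|\Sigma|\ge |B^k_{\ur(y)}| .
\end{equation}

The Euclidean version of this problem goes back to Alexander, Hoffman and Osserman \cite{AO75,AHO74}. It was solved by Brendle and Hung \cite{BH17}; see also \cite{Zhu18,Ber19}. Naff and Zhu settled the hyperbolic version. In the sphere they proved \eqref{conj} for $k=1$, and when
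\begin{equation}\label{NZ}
\cos\big(d(o,y)+R\big)\ge\sqrt{2/k}
\end{equation}
(see also \cite{NZb}). This condition never holds for surfaces. In any dimension, it can hold for all $y\in B^n_R$ only if $R<\frac\pi4$. They also found an obstruction to their ansatz, and left open whether a different one could succeed.

Our first result replaces \eqref{NZ} by conditions on the comparison disk alone, and it includes surfaces.

\begin{theorem}\label{thm:area}
Let $2\le k<n$ and $R\in(0,\frac\pi2)$. Let $\Sigma\subset\overline{B^n_R}$ be a compact $k$-dimensional minimal submanifold through $y\in B^n_R$ with $\partial\Sigma\subset\partial B^n_R$. Assume one of the following:
\begin{enumerate}[label=(\alph*)]
\item $k\cos^2\ur(y)\ge 2\log k+6$;
\item $k\ge3$ and $\tan^2\ur(y)\le 1-\frac2k$;
\item $R\le\frac\pi8$.
\end{enumerate}
Then $|\Sigma|\ge|B^k_{\ur(y)}|$, with equality only for $\Sigma=\overline{D_y}$. For each $\varepsilon>0$ and $k\ge k(\varepsilon)$, the right side of (a) may be replaced by $(1+\varepsilon)\log k$.
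\end{theorem}

Since $\ur(y)\le R$, the conjecture holds in any given ball, at all of its points, once $k$ is large enough. When $k\ge3$, it also holds in any given ball at all points near the boundary.

If area is replaced by a suitably weighted area, no restriction is needed. Put
\[
v(x)=\frac{\cos d(o,x)}{\cos R},
\]
so that $v>1$ in $B^n_R$ and $v=1$ on $\partial B^n_R$. Below, $\Theta(V,y)$ denotes the density of a varifold $V$ at $y$.

\begin{theorem}\label{thm:weighted}
Let $2\le k<n$ and $R\in(0,\frac\pi2)$, and let $w(v)=p+q(v-1)$ with $q\ge2p\ge0$ and $q>0$. If $V$ is a stationary $k$-varifold of finite mass in $B^n_R$ and $y\in B^n_R$, then
\begin{equation}\label{weighted}
\int w(v)\,d\|V\|\ \ge\ \Theta(V,y)\int_{D_y}w(v).
\end{equation}
If $V$ is a smooth minimal submanifold through $y$, then equality holds only for $D_y$.
\end{theorem}

This passes to the hemisphere. There it becomes an analogue of Chiti's reverse H\"older inequality for first eigenfunctions \cite{Ch82}.

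\begin{corollary}\label{cor:hemi}
Let $\Sigma\subset\Sp^n$ be a compact minimal submanifold of dimension $k\ge2$. Suppose $h=\langle\,\cdot\,,o\rangle$ satisfies $h\le0$ on $\partial\Sigma$ and $M=\max_\Sigma h>0$. Then for each convex nondecreasing $\phi$ with $\phi(0)=0$,
\[
\int_{\Sigma\cap\{h>0\}}\phi(h)\ \ge\ |\Sp^{k-1}|\int_0^{\pi/2}\phi(M\cos t)\sin^{k-1}t\,dt .
\]
In particular, if $\Sigma$ is closed and $g$ is a standard Gaussian vector in $\mathbb R^{n+1}$, then
\[
\frac{|\Sigma|}{|\Sp^k|}\ \ge\ \frac1{k+1}\,\mathbb E\Big[\max_{x\in\Sigma}\langle g,x\rangle\Big]^2 ,
\]
where the square is taken inside the expectation. Great spheres give equality in both estimates.
\end{corollary}

Our last result shows that some restriction as in Theorem \ref{thm:area} is unavoidable for varifolds. It also shows that the constant $2$ in Theorem \ref{thm:weighted} cannot be lowered.

\begin{theorem}\label{thm:counter}
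Let $k\ge2$, $a\in(0,\frac\pi2)$, and $w(v)=1+q(v-1)$ with $q\ge0$. Assume either:
\begin{enumerate}[label=(\roman*)]
\item $k\cos^2a+q\sin^2a<2$; or
\item $q=0$, $k\ge k(\varepsilon)$ and $k\cos^2a\le(1-\varepsilon)\log k$, for some $\varepsilon\in(0,1)$.
\end{enumerate}
Let $R$ be sufficiently close to $\frac\pi2$, and let $y\in B^{k+1}_R$ have $\ur(y)=a$. Then there is a stationary integral $k$-varifold $V$ in $B^{k+1}_R$ such that $y$ is the point of $\spt\|V\|$ nearest to $o$, and
\[
\int w(v)\,d\|V\|\ <\ \Theta(V,y)\int_{D_y}w(v).
\]
\end{theorem}

The proof of Theorem \ref{thm:area} gives $\|V\|(B^n_R)\ge\Theta(V,y)|B^k_{\ur(y)}|$ for stationary varifolds whose nearest point to $o$ is $y$ (Proposition \ref{prop:nearest}). So, for large $k$, this statement holds in all balls above the threshold $k\cos^2\ur(y)\sim\log k$, and fails in some balls below it. For $k=2$ it holds when $R\le\frac\pi8$, while for each value of $\ur(y)$ it fails when $R$ is close to $\frac\pi2$.

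We do not prove \eqref{conj} in full. Nor do we prove the conjecture of \cite{NZa} that a minimal submanifold of the hemisphere, with boundary in the equator, has area at least $\frac12|\Sp^k|$. Our examples do not contradict these conjectures, because their multiplicity drops away from $y$. They do show that a proof must use a lower density bound at other points, and so cannot rest on one vector field with one pole. Transport methods use such information. To our knowledge, however, their sharp isoperimetric consequences are limited to low codimension \cite{Br21,HX26}. The sharp results available in all codimensions concern $L^p$-Sobolev inequalities with $p\ge2$ \cite{CM26,XZ26}.

Our starting point is the vector field of \cite{NZa}, which extends that of \cite{BH17}. It is the sum of a radial field and a multiple of a Killing field. We write it in terms of the function $\lambda=v/\cos d(y,\cdot)$. Its divergence is then governed by the convexity of the model area as a function of $\lambda$, much as in Berndtsson's Euclidean argument \cite{Ber19}. In the sphere the model area is bounded, so this convexity must eventually fail.

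We deal with the failure in three ways. A weight restores convexity. Alternatively, we move the pole to the point of $\Sigma$ nearest to $o$, which confines $\lambda$ and lets us replace the model area by a convex minorant. For surfaces we add a correction near the pole, paid for by the normal term of the monotonicity formula. Conversely, a failure of convexity can be exploited by splitting a disk into two sheets, and this gives Theorem \ref{thm:counter}.

Section 2 fixes notation. Section 3 constructs the vector fields and proves Theorems \ref{thm:area} and \ref{thm:weighted}, apart from the area estimate for surfaces, which is completed in Section 4. The examples are built in Section 5.

\section{Preliminaries}

\subsection{Notations}
We regard $\Sp^n$ as the unit sphere in $\mathbb R^{n+1}$. Given $R$ and $y$, we abbreviate
\[
d=d(o,y),\qquad a=\ur(y),\qquad r=d(y,\cdot).
\]
Note that $r$ is measured from $y$. On $(0,\frac\pi2)$ we use the functions $A$ and $B$ defined by
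\[
A(t)=\int_0^t\sin^{k-1},\qquad B'(t)=\frac1{\cos^2t\,A'(t)} .
\]
Only differences of $B$ will occur. We have $|B^k_t|=|\Sp^{k-1}|A(t)$, and $B(t)\to-\infty$ as $t\to0$ because $k\ge2$.

For a $k$-plane $S\subset T_x\Sp^n$, the symbols $\top$ and $\perp$ denote projection to $S$ and to its orthogonal complement. From $\nabla^2r=\cot r\,(g-dr\otimes dr)$ one gets
\begin{equation}\label{radial}
\div_S\frac{\nabla r}{A'(r)}=\frac{k\cot r}{A'(r)}|\nabla^\perp r|^2 .
\end{equation}

A $k$-varifold $V$ in $B^n_R$ is stationary if $\int\div_SX\,dV=0$ for all compactly supported $C^1$ fields $X$. We will use a standard consequence of the monotonicity formula \cite{Si83}: the density $\Theta(V,y)$ exists, and for $\varphi\in C_c(0,\infty)$,
\begin{equation}\label{density}
\lim_{\delta\to0}\frac1\delta\int\varphi(r/\delta)\,r^{1-k}|\nabla^\top r|^2\,dV=\Theta(V,y)|\Sp^{k-1}|\int_0^\infty\varphi .
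\end{equation}

\subsection{The function $\lambda$ and the field $J$}
On the open set
\[
U_0=B^n_R\cap\{r<\tfrac\pi2\}
\]
define
\[
\lambda=\frac v{\cos r},\qquad J=\cos^2r\,\nabla\lambda=\frac{\langle x,y\rangle o-\langle x,o\rangle y}{\cos R}.
\]
The field $J$ generates a rotation. Hence
\[
\div_SJ=0,\qquad |J|\le\mu:=\frac{\sin d}{\cos R}\le\tan R .
\]
For $\lambda>1$ let $b(\lambda)=\arccos(1/\lambda)$, so that $b'=\cos^2b/\sin b$. On $U_0$ we have $\cos r=v\cos b$, and therefore $r<b$. At $y$ the values of $\lambda$ and $b$ are $\lambda_0:=\sec a$ and $a$. On $D_y$ we have $v=\lambda_0\cos r$.

\begin{lemma}\label{lem:lambda}
On $U_0\setminus\{y\}$ we have $\lambda-\lambda_0=\tan r\,\langle J,\nabla r\rangle$ and $R-d\le b(\lambda)\le R+d$.
\end{lemma}

\begin{proof}
Write $o=\cos d\;y+\sin d\;e$, with $e$ a unit vector orthogonal to $y$. Then $\lambda=\lambda_0+\mu\theta\tan r$, where $\theta=\langle x,e\rangle/\sin r\in[-1,1]$ is constant along geodesics from $y$. Thus $\langle J,\nabla r\rangle=\mu\theta$, which gives the first claim.

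It follows that $|\lambda-\lambda_0|\le\mu\tan b$. Multiplying by $\cos b\cos R$ gives $\cos(b+d)\le\cos R\le\cos(b-d)$, which gives the second.
\end{proof}

\section{Proof of Theorems \ref{thm:area} and \ref{thm:weighted}}

\subsection{From a vector field to an estimate}
Let $V$ be a stationary $k$-varifold of finite mass in $B^n_R$, and let $U\subset U_0$ be an open set containing $y$. We will look for $C^1$ fields $W$ on $U\setminus\{y\}$ with the following properties, for a bounded function $w$ and a constant $\Psi_0$.
\begin{enumerate}
\item[(W1)] $\div_SW\le w$ at each point of $\spt\|V\|\cap U\setminus\{y\}$, for every $k$-plane $S$.
\item[(W2)] $r^{k-1}W+\Psi_0\nabla r\to0$ as $x\to y$.
\item[(W3)] There is a continuous $\psi>0$ on $U$, which is $C^1$ with bounded gradient on $U\setminus\{y\}$, such that $\{\psi\ge\epsilon\}\cap\spt\|V\|$ is compact for each $\epsilon>0$. Moreover $W/\psi$ is bounded outside each neighbourhood of $y$.
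\end{enumerate}

\begin{proposition}\label{prop:integrate}
If $W$ satisfies (W1)--(W3), then
\[
\int_Uw\,d\|V\|=\Theta(V,y)|\Sp^{k-1}|\Psi_0+\int_U(w-\div_SW)\,dV .
\]
\end{proposition}

\begin{proof}
Take a smooth nondecreasing $\zeta$ with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. By (W3), we may apply stationarity to $\zeta(r/\delta)\zeta(\psi/\epsilon)W$.

The term in which the derivative falls on $\zeta(\psi/\epsilon)$ is bounded by $C\|V\|(\{\epsilon\le\psi\le2\epsilon\})$. It tends to zero with $\epsilon$, since the mass is finite. By (W2) and \eqref{density}, the term in which the derivative falls on $\zeta(r/\delta)$ tends to $-\Theta(V,y)|\Sp^{k-1}|\Psi_0$. In the remaining term, write $\div_SW=w-(w-\div_SW)$ and use (W1) and monotone convergence.
\end{proof}

The following observation will handle the equality cases.

\begin{lemma}\label{lem:rigid}
Let $\Sigma$ be a smooth minimal submanifold through $y$, properly immersed and without boundary in $B^n_R$. If $\nabla^\perp r=0$ and $J^\top=0$ on $\Sigma$ near $y$, then $\Sigma$ contains a disk $D_y$.
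\end{lemma}

\begin{proof}
Near $y$, a sheet of $\Sigma$ is a smooth cone with vertex $y$, so it is totally geodesic. It is orthogonal to $J(y)=\mu e$, and hence agrees with some $D_y$ near $y$. By analyticity, $\Sigma$ contains all of $D_y$.
\end{proof}

\subsection{Construction of the vector fields}
Let $u(\lambda)\in(0,\frac\pi2)$ and $\Psi(\lambda,r)$ be smooth functions with $\Psi(\lambda,u(\lambda))=0$. Set
\begin{equation}\label{W}
\alpha(\lambda,r)=\int_r^{u(\lambda)}\Psi_\lambda(\lambda,t)B'(t)\,dt,\qquad
W=-\frac{\Psi}{A'(r)}\nabla r-\alpha J .
\end{equation}
Here subscripts denote partial derivatives. The choice $u=b$, $\Psi=A(b)-A(r)$ gives the field of \cite{NZa}.

\begin{lemma}\label{lem:div}
For every $k$-plane $S$,
\begin{equation}\label{div}
\div_SW=-\frac{\Psi_r}{A'(r)}|\nabla^\top r|^2-\frac{k\Psi\cot r}{A'(r)}|\nabla^\perp r|^2-\frac{\alpha_\lambda}{\cos^2r}|J^\top|^2,
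\end{equation}
where
\begin{equation}\label{alpha}
\alpha_\lambda=\Psi_\lambda(\lambda,u)B'(u)u'+\int_r^u\Psi_{\lambda\lambda}(\lambda,t)B'(t)\,dt .
\end{equation}
If $\Psi$ is $C^1$ up to $r=0$, then (W2) holds with $\Psi_0=\Psi(\lambda_0,0)$.
\end{lemma}

\begin{proof}
Use \eqref{radial}, $\div_SJ=0$ and $\nabla\lambda=J/\cos^2r$. Besides the terms in \eqref{div}, we obtain
\[
-\Big(\frac{\Psi_\lambda}{A'(r)\cos^2r}+\alpha_r\Big)\langle J^\top,\nabla r\rangle ,
\]
and this vanishes by the definition of $\alpha$. Formula \eqref{alpha} is immediate. Finally, $\alpha=O(|B(r)|)=o(r^{1-k})$ as $r\to0$.
\end{proof}

\subsection{The weighted estimate}
Let $w(v)=p+q(v-1)$ with $p,q\ge0$. Take $U=U_0$, $u=b$ and
\begin{equation}\label{Psi}
\Psi(\lambda,r)=\int_r^{b(\lambda)}w(\lambda\cos t)A'(t)\,dt .
\end{equation}
Then $\Psi\ge0$ and $-\Psi_r/A'=w(v)$. Also $|\Sp^{k-1}|\Psi(\lambda_0,0)=\int_{D_y}w(v)$.

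\begin{lemma}\label{lem:weighted}
The field $W$ given by \eqref{W} and \eqref{Psi} satisfies (W2) and (W3). Moreover
\begin{equation}\label{deficit}
w(v)-\div_SW\ \ge\ w(v)|\nabla^\perp r|^2+\frac{\alpha_\lambda}{\cos^2r}|J^\top|^2,
\end{equation}
where
\begin{equation}\label{alpha2}
\alpha_\lambda=p\cot^2b+\sin^{k-4}b\,\cos^3b\,\big[p(k\cos^2b-2)+q\sin^2b\big]\big(B(b)-B(r)\big).
\end{equation}
\end{lemma}

\begin{proof}
Using $b'=\cos^2b/\sin b$, we compute
\begin{align*}
\Psi_\lambda&=p\sin^{k-2}b\,\cos^2b+q\int_r^b\cos t\,A'(t)\,dt,\\
\Psi_{\lambda\lambda}&=\sin^{k-4}b\,\cos^3b\,\big[p(k\cos^2b-2)+q\sin^2b\big].
\end{align*}
Now (W2), \eqref{deficit} and \eqref{alpha2} follow from Lemma \ref{lem:div}.

For (W3), take $\psi=(v-1)\cos r$. Outside a neighbourhood of $y$,
\[
b-r\le\frac{\cos r-\cos b}{\sin r}\le C\psi ,
\]
so $\Psi\le C\psi$. For $t\in[r,b]$ we have $0\le\Psi_\lambda(\lambda,t)\le C\cos^2r$. Furthermore, since $\cos b=\cos r/v$,
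\[
B(b)-B(r)\le C(\tan b-\tan r)\le\frac{C\psi}{\cos^2r}.
\]
Therefore $0\le\alpha\le C\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
The bracket in \eqref{alpha2} equals $p(k-2)\cos^2b+(q-2p)\sin^2b$, which is nonnegative. It is positive if $p=0$. In all cases, then, $\alpha_\lambda>0$ on $U_0\setminus\{y\}$. So (W1) holds, and Proposition \ref{prop:integrate} gives \eqref{weighted}.

If equality holds for a smooth submanifold through $y$, then the right side of \eqref{deficit} vanishes on it. By Lemma \ref{lem:rigid}, the sheets through $y$ are disks $D_y$. These account for the whole integral, and $w(v)>0$ in $B^n_R$, so there is nothing else. (If the submanifold is immersed, each of its sheets through $y$ is such a disk.)
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hemi}]
For $c\in(0,M)$, apply Theorem \ref{thm:weighted} with $p=0$ and $\cos R=c$, at a maximum point of $h$. This gives the inequality for $\phi(h)=(h-c)_+$. The case $c=0$ follows by a limit, and the case $c\ge M$ is trivial. Every admissible $\phi$ is a positive superposition of these functions.

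The choice $\phi(h)=h^2$ gives $\int_\Sigma h_+^2\ge M^2|\Sp^k|/(2(k+1))$. For closed $\Sigma$, the functions $\langle g,\cdot\rangle$ have mean zero and hence nonnegative maximum. Apply the last bound to them, and use $|\Sigma|=2\,\mathbb E\int_\Sigma\langle g,x\rangle_+^2$.
\end{proof}

\subsection{The area estimate at a nearest point}
From now on the weight is $w=1$. Suppose that $y$ is a point of $\spt\|V\|$ nearest to $o$. Then $v\le\lambda_0$ on $\spt\|V\|$, which means that
\begin{equation}\label{nearest}
\cos r\le\frac{\lambda_0}{\lambda}=\frac{\cos b}{\cos a}\qquad\text{on }\spt\|V\|\cap U_0 .
\end{equation}
So large values of $\lambda$ occur only far from the pole.

\begin{proposition}\label{prop:nearest}
Let $V$ be a stationary $k$-varifold of finite mass in $B^n_R$, and let $y$ be a point of $\spt\|V\|$ nearest to $o$. Under any of the conditions of Theorem \ref{thm:area},
\[
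\|V\|(B^n_R)\ge\Theta(V,y)|B^k_a| .
\]
If $V$ is a smooth minimal submanifold and equality holds, then it contains a disk $D_y$.
\end{proposition}

By Proposition \ref{prop:integrate} and Lemma \ref{lem:rigid}, it suffices to find a field satisfying (W1)--(W3) with $w=1$ and $\Psi_0=A(a)$, for which equality in (W1) forces $\nabla^\perp r=0$ and $J^\top=0$. We call such a field \emph{good}. The next two lemmas give good fields in cases (b) and (a). When $k\ge3$, condition (c) implies (b). The remaining case is Proposition \ref{prop:surfaces} below.

\begin{lemma}\label{lem:b}
If $k\ge3$ and $\tau:=\tan^2a\le1-\frac2k$, then the field of Lemma \ref{lem:weighted} with $p=1$, $q=0$ is good.
\end{lemma}

\begin{proof}
We must show that $\alpha_\lambda>0$ wherever \eqref{nearest} holds. Put $z=\cos b$. By \eqref{alpha2}, $\alpha_\lambda=(1-I)\cot^2b$, where
\[
I=(2-kz^2)\,z\,(1-z^2)^{\frac k2-1}\int_z^{\cos r}\frac{ds}{s^2(1-s^2)^{k/2}} .
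\]
We may assume that $kz^2<2$. Then
\[
1-z^2-\tfrac k2\tau z^2\ \ge\ 1-\tfrac k2z^2\ >\ 0 .
\]
In particular $1-z^2\sec^2a=1-z^2-\tau z^2$ is positive. Using $\cos r\le z\sec a$ and then Bernoulli's inequality, we find
\begin{align*}
I&\le(1-\cos a)\,\frac{2-kz^2}{1-z^2}\Big(1-\frac{\tau z^2}{1-z^2}\Big)^{-k/2}\\
&\le(1-\cos a)\,\frac{2-kz^2}{1-z^2-\frac k2\tau z^2}\ \le\ 2(1-\cos a).
\end{align*}
This is less than $1$, because $a<\frac\pi4$.
\end{proof}

For larger $a$ we change the field itself.

\begin{lemma}\label{lem:a}
Suppose that $k\cos^2a>2$, and that for some $t\in(a,\frac\pi2)$,
\begin{equation}\label{tangent}
A(t)>A(a)+\sin^{k-2}a\,\cos a\,(\sec t-1).
\end{equation}
Then there is a good field. These hypotheses hold if $k\cos^2a\ge2\log k+6$. They also hold if $k\cos^2a\ge(1+\varepsilon)\log k$ and $k\ge k(\varepsilon)$.
\end{lemma}

\begin{proof}
Let $F(\lambda)=A(b(\lambda))$. As in Lemma \ref{lem:weighted},
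\[
F'=\sin^{k-2}b\,\cos^2b,\qquad F''=\sin^{k-4}b\,\cos^3b\,(k\cos^2b-2).
\]
Thus $F$ is convex on $(1,\lambda_*]$ and concave on $[\lambda_*,\infty)$, where $\lambda_*=\sqrt{k/2}>\lambda_0$. Put $\lambda_1=\lambda_0\sec t$. The right side of \eqref{tangent} is the value at $\lambda_1$ of the tangent line to $F$ at $\lambda_0$.

Take $0<\delta<\lambda_*-\lambda_0$, and a smooth function $0\le\chi\le1$ which equals $1$ on $(1,\lambda_0]$ and $0$ on $[\lambda_0+\delta,\infty)$. Define $\Phi$ by
\[
\Phi=F\ \text{ on }(1,\lambda_0],\qquad \Phi''=\chi F''.
\]
Then $\Phi$ is increasing and convex. For small $\delta$, condition \eqref{tangent} gives
\[
\Phi(\lambda_1)<A(t)<F(\lambda_1).
\]
The difference $F-\Phi$ vanishes on $(1,\lambda_0]$, is convex up to $\lambda_*$, and is concave thereafter. Hence $\Phi\le F$ on $(1,\lambda_1]$. On this interval define $u$ by $A(u)=\Phi$. Then $u\le b$, $u<t$ and $u'>0$.

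Now take
\[
\Psi=\Phi(\lambda)-A(r),\qquad U=\{x\in U_0:\ \lambda<\lambda_1,\ r<u(\lambda)\},
\]
and let $W$ be given by \eqref{W}. By \eqref{alpha},
\[
\alpha_\lambda=\Phi'B'(u)u'+\Phi''\big(B(u)-B(r)\big)>0 .
\]
So \eqref{div} gives (W1), with the required equality case. Property (W2) holds with $\Psi_0=\Phi(\lambda_0)=A(a)$.

For (W3), take $\psi=u(\lambda)-r$. On $U$ we have $r<t$, and $\lambda$ stays in a compact subset of $(1,\lambda_1]$ by Lemma \ref{lem:lambda}. So $\nabla\psi$ is bounded, and so is $W/\psi$ away from $y$. Let $x$ be a limit point of $\{\psi\ge\epsilon\}\cap\spt\|V\|$. At $x$ we have $r<u\le b$, so $v>1$ and $x\in U_0$. If $\lambda(x)=\lambda_1$, then \eqref{nearest} would give $r\ge t>u$, which is impossible. Thus $x\in U$, and (W3) holds.

It remains to check \eqref{tangent}. Put $Z=k\cos^2a$ and choose $\cos t=k^{-1/2}$. Then $t>a$ and $\sin^kt\ge\frac12$. Also
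\[
A(t)-A(a)\ge\frac{\sin^kt-\sin^ka}{k\cos a}.
\]
So it is enough that $\sin^{k-2}a\,(1+\sqrt k\,Z)\le\frac12$. Since $\sin^{k-2}a=(1-Z/k)^{k/2-1}\le e^{1-Z/2}$, this follows from
\[
e^{1-Z/2}(1+\sqrt k\,Z)\le\tfrac12 .
\]
The left side is decreasing for $Z\ge2$. At $Z=(1+\varepsilon)\log k$ it tends to zero as $k\to\infty$. The condition $Z\ge2\log k+6$ forces $k\ge11$. At $Z=2\log k+6$ the left side is decreasing in $k$, and it is less than $0.46$ for $k=11$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:area}]
Let $y'$ be a point of $\Sigma$ nearest to $o$, and define $R'$ by $\cos R'=\cos d(o,y')\cos\ur(y)$. Then $R'\le R$. In the ball $B^n_{R'}$, the comparison disk at $y'$ has radius $\ur(y)$, and the hypothesis (a), (b) or (c) is preserved. Proposition \ref{prop:nearest} gives
\[
|\Sigma|\ge|\Sigma\cap B^n_{R'}|\ge|B^k_{\ur(y)}| .
\]
If equality holds, then $\Sigma$ is the closed comparison disk at $y'$ in $B^n_{R'}$. Its boundary lies in $\partial B^n_R$, so $R'=R$. Hence $d(o,y)=d(o,y')$, and so $y=y'$.
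\end{proof}

\section{Surfaces in $\Sp^n$}

When $k=2$, the coefficient $\alpha_\lambda$ tends to $-\infty$ at the pole, however small the ball is. We repair this using the first identity of Lemma \ref{lem:lambda}.

\begin{proposition}\label{prop:surfaces}
Let $k=2$ and $R\le\frac\pi8$, and suppose that \eqref{nearest} holds. Then there is a good field.
\end{proposition}

\begin{proof}
Let $W$ be the field of Lemma \ref{lem:weighted} with $p=1$ and $q=0$. By \eqref{alpha2},
\begin{equation}\label{log}
\alpha_\lambda=\cot^2b-2\cos^3b\int_r^b\frac{dt}{\cos^2t\sin t}\ \ge\ \cot^2b-\log\frac{\tan^2b}{\tan^2r}.
\end{equation}
Put $\tau=\tan^2a\le\tan^2\frac\pi8<0.1716$. Lemma \ref{lem:lambda} gives $\cot b\ge1$. On $\spt\|V\|\cap U_0$, inequality \eqref{nearest} gives
\begin{equation}\label{tanb}
\tan^2b\le\tau+(1+\tau)\tan^2r .
\end{equation}
The closed ball $\{\tan r\le\tau\}$ about $y$ lies in $U_0$, because
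\[
R-d\ \ge\ \frac{\cos d-\cos R}{\sin R}\ =\ \frac{\tau\cot R}{1+\sec a}\ >\ \tau .
\]

Choose a smooth function $\chi$ with $\chi=0$ on $(-\infty,0]$, $0\le\chi'\le1$ and $\chi(s)\ge s-\frac1{10}$. Define
\[
\eta(r)=2\chi\Big(\log\frac\tau{\tan r}\Big),\qquad \widetilde W=W-\eta(r)(\lambda-\lambda_0)J .
\]
The new term is supported in the ball above and is $O(r|\log r|)$ near $y$. So $\widetilde W$ satisfies (W2) and (W3).

Let $\kappa=-\eta'\sin r\cos r\in[0,2]$. Using \eqref{deficit} and $\lambda-\lambda_0=\tan r\,\langle J,\nabla r\rangle$, we obtain
\begin{equation}\label{corrected}
1-\div_S\widetilde W\ \ge\ |\nabla^\perp r|^2+\frac{(\alpha_\lambda+\eta)|J^\top|^2-\kappa\langle J,\nabla r\rangle\langle J^\top,\nabla r\rangle}{\cos^2r}.
\end{equation}

Suppose first that $\tan r\ge\tau$, so that $\eta=\kappa=0$. If $\tan^2b\ge2\tau$, then \eqref{tanb} gives $\tan^2b\le2(1+\tau)\tan^2r$. By \eqref{log}, $\alpha_\lambda\ge1-\log(2+2\tau)>0$. If instead $\tan^2b<2\tau$, then
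\[
\alpha_\lambda\ge\frac1{2\tau}-\log\frac2\tau>0.4 ,
\]
since the middle expression is decreasing on $(0,\frac12)$.

Now suppose that $\tan r<\tau$. Then $\tan^2b\le1.21\,\tau$ by \eqref{tanb}, and so
\[
\alpha_\lambda+\eta\ \ge\ \cot^2b-\log\frac{\tan^2b}{\tau^2}-\frac15\ \ge\ \frac1{1.21\,\tau}-\log\frac{1.21}\tau-\frac15\ >\ 2.6 .
\]
We also have $|\langle J,\nabla r\rangle|\le|J^\top|+\mu|\nabla^\perp r|$. Therefore the right side of \eqref{corrected} is at least
\[
|\nabla^\perp r|^2+\sec^2r\,\big(0.6\,|J^\top|^2-2\mu|J^\top||\nabla^\perp r|\big).
\]
This is a positive definite form in $|\nabla^\perp r|$ and $|J^\top|$, because $\mu^2\le\tan^2R<0.18$ and $\cos^2r>0.97$. Hence $\widetilde W$ is good.
\end{proof}

\section{Branching disks}

We now prove Theorem \ref{thm:counter}. The examples are obtained by splitting $D_y$ into two rotationally symmetric sheets. As $R\to\frac\pi2$, a tiny tilt of a sheet changes $v$ by a definite amount, so splitting costs no area in the limit.

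\subsection{The limiting problem}
Fix $a$, $\lambda_0=\sec a$ and $w(v)=1+q(v-1)$. For $t\in(0,a)$ and $\xi\in\mathbb R$, define functions of $\rho\in[t,\frac\pi2)$ by
\[
\beta(\rho)=B(\rho)-B(t),\qquad v_\xi(\rho)=\lambda_0\cos\rho\,\big(1+\xi\beta(\rho)\big).
\]
Call $\xi$ \emph{admissible} if $v_\xi$ first reaches $1$ at some $\rho_\xi<\frac\pi2$, and $v_\xi<\lambda_0$ on $[t,\rho_\xi]$. The crossing at $\rho_\xi$ is then transversal, because $(A'v_\xi')'=-kA'v_\xi$. All small $\xi$ are admissible, and $\rho_0=a$. Put
\[
G(\xi)=\int_t^{\rho_\xi}w(v_\xi)A'\,d\rho .
\]

\begin{proposition}\label{prop:branch}
Suppose that for some $t\in(0,a)$ there is an admissible $\xi>0$ with
\begin{equation}\label{nonconvex}
G(\xi)<G(0)+\xi G'(0).
\end{equation}
Then the conclusion of Theorem \ref{thm:counter} holds.
\end{proposition}

\begin{proof}
By \eqref{nonconvex}, we can fix a small $\epsilon_1>0$ such that, with $\epsilon_2=1-\epsilon_1$, $\xi_1=\xi$ and $\xi_2=-\epsilon_1\xi/\epsilon_2$, the number $\xi_2$ is admissible and
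\begin{equation}\label{gain}
\epsilon_1G(\xi_1)+\epsilon_2G(\xi_2)<G(0).
\end{equation}

In $\Sp^{k+1}$, use Fermi coordinates about the geodesic through $o$ and $y$. The metric is
\[
d\rho^2+\cos^2\rho\,d\sigma^2+\sin^2\rho\,g_{\Sp^{k-1}},
\]
where $\sigma=0$ on $D_y$ and $\sigma$ increases towards $o$. With $T=\tan d$, we have
\[
v=\lambda_0\cos\rho\,(\cos\sigma+T\sin\sigma).
\]
Since $a$ is fixed, $T\to\infty$ as $R\to\frac\pi2$.

A rotationally symmetric graph $\sigma=\sigma(\rho)$ has area element $A'\sqrt{1+\cos^2\rho\,\sigma'^2}$. Hence it is minimal precisely when $A'(\rho)\cos\rho\,\sin\theta$ is constant, where $\tan\theta=\cos\rho\,\sigma'$. Let $\sigma_i$ be the solution with $\sigma_i(t)=0$ for which this constant is $\xi_i/T$. Explicitly,
\[
\sigma_i'=\frac{\xi_i/T}{\cos\rho\,\sqrt{A'^2\cos^2\rho-\xi_i^2/T^2}} .
\]
As $T\to\infty$, we have $T\sigma_i\to\xi_i\beta$ in $C^1$ on compact subsets of $[t,\frac\pi2)$. So the values of $v$ along the graph converge in $C^1$ to $v_{\xi_i}$, and the area element converges to $A'$.

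Let $\Sigma_i$ be the part of the graph from $\rho=t$ to its first meeting with $\partial B^{k+1}_R$. By admissibility, for large $T$ this meeting occurs transversally near $\rho_{\xi_i}$, and $v<\lambda_0$ on $\Sigma_i$.

Let $\theta_i$ be the angle of $\Sigma_i$ at $\rho=t$, and put
\[
m_i=\frac{\epsilon_i}{\epsilon_1\cos\theta_1+\epsilon_2\cos\theta_2}.
\]
Since $\epsilon_1\xi_1+\epsilon_2\xi_2=0$, we have
\begin{equation}\label{balance}
m_1\cos\theta_1+m_2\cos\theta_2=1,\qquad m_1\sin\theta_1+m_2\sin\theta_2=0 .
\end{equation}
Let $V$ consist of $D_y\cap\{\rho\le t\}$ with multiplicity $1$, together with $\Sigma_1$ and $\Sigma_2$ with multiplicities $m_1$ and $m_2$. By \eqref{balance}, the conormals cancel along the junction. Thus $V$ is stationary in $B^{k+1}_R$. It has density $1$ at $y$, and $y$ is the nearest point to $o$.

As $T\to\infty$ we have $m_i\to\epsilon_i$, and hence
\[
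\frac1{|\Sp^{k-1}|}\int w(v)\,d\|V\|\ \longrightarrow\ \int_0^tw(\lambda_0\cos\rho)A'\,d\rho+\epsilon_1G(\xi_1)+\epsilon_2G(\xi_2).
\]
By \eqref{gain}, this limit is less than $|\Sp^{k-1}|^{-1}\int_{D_y}w(v)$.

Finally, fix a large $T$. Equations \eqref{balance} describe a nondegenerate triangle with sides $1,m_1,m_2$, whose angles depend continuously on its sides. So we may perturb $m_1,m_2$ to rational values, and adjust the two sheets accordingly, while keeping all of the strict inequalities above. Multiplying by a common denominator gives an integral varifold.
\end{proof}

\subsection{Failure of convexity}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
We verify \eqref{nonconvex}. Write $\beta_a=\beta(a)$. For small $\xi$, the exit radius $\rho=\rho_\xi$ solves $\xi=(\cos a\sec\rho-1)/\beta(\rho)$. Differentiating at $\xi=0$ gives
\[
\frac{d\rho_\xi}{d\xi}=\beta_a\cot a,\qquad
\frac{d^2\rho_\xi}{d\xi^2}=-\frac{1+\sin^2a}{\cos^2a}\,\beta_a^2\cot^3a+2\beta_aB'(a)\cot^2a .
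\]
It follows that
\[
G''(0)=\beta_a^2\sin^{k-4}a\,\cos a\,\big[k\cos^2a-2+q\sin^2a\big]+\frac{2\beta_a}{\sin^2a}.
\]
We have $\beta_a\to\infty$ as $t\to0$. So in case (i), $G''(0)<0$ for small $t$, and \eqref{nonconvex} holds for small $\xi>0$.

In case (ii), we may assume by (i) that $2\le k\cos^2a\le(1-\varepsilon)\log k$. For large $k$, this gives
\[
\lambda_0\le\sqrt k,\qquad \sin^ka\ge\tfrac12k^{-(1-\varepsilon)/2}\ge k^{-1/2}.
\]
Choose $t$ and $\xi$ by
\[
\cos t=c:=2\sqrt{\frac{\log k}k},\qquad \xi=\frac1{4c\beta_a}.
\]
Since $\cos a\le c/2$,
\[
\beta_a=\int_{\cos a}^c\frac{ds}{s^2(1-s^2)^{k/2}}\ \ge\ \frac1{10c}\,e^{k(0.9c)^2/2}\ \ge\ \frac{k^{3/2}}{10c}.
\]
Hence $\xi\le3k^{-3/2}$.

On $[t,\frac\pi2)$ we have $\beta(\rho)\le\beta_a+\tan\rho/\sin^{k-1}a$. Therefore
\[
\frac{v_\xi}{\lambda_0}\le c+\frac14+\frac{\xi}{\sin^{k-1}a}<1 .
\]
Moreover, $v_\xi\to\lambda_0\xi<1$ as $\rho\to\frac\pi2$. So $\xi$ is admissible.

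Because $q=0$, we have $G(\xi)-G(0)\le A(\frac\pi2)\le Ck^{-1/2}$, with $C$ an absolute constant. On the other hand,
\[
\xi G'(0)=\xi\beta_aA'(a)\cot a=\frac{\sin^{k-2}a\,\cos a}{4c}\ \ge\ \frac{k^{-(1-\varepsilon)/2}}{12\sqrt{\log k}} .
\]
For $k\ge k(\varepsilon)$ the second quantity is the larger, which proves \eqref{nonconvex}.
\end{proof}

\begin{remark}
Take $q=0$, and let $R$ and $y$ be as in Theorem \ref{thm:counter}. Then there is no $C^1$ field $W$ on $\overline{B^{k+1}_R}\setminus\{y\}$ which vanishes on the boundary, has $\div_SW\le1$ for all $k$-planes $S$, and satisfies $r^{k-1}\langle W,\nabla r\rangle\to-A(\ur(y))$ at $y$. Indeed, applying the divergence theorem on the three smooth pieces of $V$ would give $\|V\|(B^{k+1}_R)\ge\Theta(V,y)|B^k_{\ur(y)}|$. The same argument rules out a field defined only on $\{d(o,\cdot)\ge d(o,y)\}$, and it applies in any higher codimension. Thus the obstruction noticed in \cite[Section 5]{NZa} is a feature of the method itself, and no change of ansatz can remove it.
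\end{remark}

\end{document}
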